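\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newenvironment{proof}{\medskip\noindent{\em Proof.}\ }{\hfill$\Box$\medskip}

\title{Auxetic periodic design with linkages on a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the auxetic design principle of Borcea and Streinu, and of their conclusion that every dimension $d\geq 2$ has infinitely many auxetic periodic designs. One formula identifies the motions of a finite linkage with those of its periodic framework, and one family of bipartite linkages inscribed in a sphere supplies the designs.
\end{abstract}

\section{Introduction}

The design of a flexible lattice structure often starts from a small mechanism, which is then repeated throughout space. This paper deals with two questions about that process: when the repeated structure is {\em auxetic}, and how to produce an unlimited supply of structures which are.

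\paragraph{Auxetic behavior.} An auxetic material grows wider when it is pulled. For periodic bar-and-joint frameworks, Borcea and Streinu \cite{GA} expressed this property through the Gram matrix of a basis of periods, whose velocity must be positive semidefinite.

\paragraph{Auxetic design.} In \cite{NP}, the same authors associate a periodic framework to a finite linkage with $d$ marked pairs of joints. They show that auxetic behavior can be read from the linkage, and conclude that there are infinitely many designs in each dimension. For the degrees of freedom they refer to the periodic deformation theory of \cite{PF}. To obtain mechanisms, they build a rigid scaffold, attach hinged panels which move along the altitudes of a simplex, and couple the panels through a further hinged joint. Their explicit infinite series need separate arguments: periodic pseudo-triangulations \cite{LS} for $d=2$, added edge orbits for $d\geq 3$, and Cauchy's rigidity theorem for another series with $d=3$.

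Their later method \cite{SD} describes strictly auxetic infinitesimal deformations by families of homothetic ellipsoids; see also \cite{IQ}. It generates designs from rational points on spheres, with one sphere for each edge of the reduced quotient graph. A rank test, left to each design, then certifies that an actual motion exists.

\paragraph{Main contribution.} We reprove the conversion theorem and the design principle of \cite{NP} (Theorems~\ref{convert} and~\ref{principle} and Corollary~\ref{strict}, numbered as in its arXiv version), together with the existence of infinitely many designs (Theorem~\ref{series}). The periodic framework is the one constructed in \cite{NP}. Describing it by gluing gives a single formula for all its placements, so no periodic deformation theory is needed, and the principle holds even for dependent bars.

The larger saving is in the designs. Inscribe a bipartite linkage in a sphere, and push one color class radially outward and the other inward. Bar lengths are preserved to first order, while the outward class undergoes a {\em dilation}. Marking pairs in that class makes strict auxeticity automatic. One linear computation then gives independent bars and one degree of freedom, for an infinite series and in all dimensions at once. No scaffold, hinge, rational approximation or further rank test is involved. We use only linear algebra and the implicit function theorem.

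The radial motion is classical. It belongs to the theory of bipartite frameworks on quadrics of Bolker and Roth \cite{BR} and Whiteley \cite{W}, and Lemmas~\ref{radial} and~\ref{core} are instances of that theory, proved here directly. The link between quadrics and auxetic motion is due to \cite{SD}, which is the closest earlier work. Our addition is to apply the radial motion to the {\em finite} linkage, with a single sphere, and to build the series from it.

\paragraph{Overview.} Section~\ref{sec:notions} fixes the terminology. Sections~\ref{sec:convert} and~\ref{sec:principle} establish the conversion and the principle. Section~\ref{sec:sphere} introduces the radial motion, Section~\ref{sec:one} excludes all other motions, and Section~\ref{sec:series} gives the infinite series.

\section{Frameworks and auxetic paths}\label{sec:notions}

We follow the definitions of \cite{PF,GA,NP}. Throughout, $d\geq 2$, $D=\binom{d+1}{2}$, and $e_1,\dots,e_d$ is the standard basis of $\R^d$.

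\paragraph{Linkage.} A linkage $L=(G,p)$ is a connected simple graph $G=(V,E)$, with $n$ vertices (joints) and $m$ edges (bars), and a placement $p:V\to\R^d$ in which no bar has length zero. An {\em infinitesimal deformation} is a velocity field $u:V\to\R^d$ with
\begin{equation}\label{bar}
\langle u(v)-u(w),\,p(v)-p(w)\rangle=0\qquad\text{for all } vw\in E.
\end{equation}
The bars are {\em independent} when these $m$ equations are linearly independent. The restrictions of the fields $x\mapsto t+Kx$, with $K$ skew-symmetric, are the {\em trivial} solutions. They form a space of dimension at most $D$.

\paragraph{Periodic framework.} A periodic graph is a simple graph of finite degree on which $\Z^d$ acts, freely on vertices and edges and with finitely many orbits. A {\em periodic placement} is a map $\tilde q$ from its vertices to $\R^d$ such that
\[
\tilde q(z\cdot v)=\tilde q(v)+\Lambda z \qquad (z\in\Z^d)
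\]
for some invertible matrix $\Lambda$, the {\em period matrix}. A periodic framework is a periodic graph with such a placement, again without bars of length zero.

\paragraph{Deformation.} A deformation path is a smooth family of placements, indexed by $\tau\in(-\epsilon,\epsilon)$, which starts at the given one for $\tau=0$ and keeps all bar lengths. In the periodic case the placements are periodic, and $\Lambda$ may vary. The {\em local deformation space} consists of the nearby placements with the given bar lengths, taken up to isometry. Its dimension is the number of {\em degrees of freedom}.

\paragraph{Auxetic path.} Let $\omega=\Lambda^t\Lambda$. A periodic deformation path is {\em auxetic} if $\dot\omega=d\omega/d\tau$ is positive semidefinite for all $\tau$, and {\em strictly auxetic} if it is positive definite for all $\tau$. An auxetic path is {\em non-trivial} if $\omega$ is not constant.

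\section{From linkages to periodic frameworks}\label{sec:convert}

Mark $d$ pairs of joints $(v_k,w_k)$ in a linkage $L$. Different pairs may share joints. For {\em any} map $q:V\to\R^d$, let $\Lambda(q)$ be the matrix with columns $q(w_k)-q(v_k)$.

Take a copy $G\times\{z\}$ of $G$ for each $z\in\Z^d$, and glue $(w_k,z)$ to $(v_k,z+e_k)$ for all $k$ and $z$. Call the result $\tilde G$, write $[v,z]$ for its vertices, and let $\Z^d$ act by shifting $z$. The formula
\begin{equation}\label{extend}
\tilde q\,[v,z]=q(v)+\Lambda(q)\,z
\end{equation}
respects the gluing, by the definition of $\Lambda(q)$. So it defines a map $\tilde q$ on the vertices of $\tilde G$ for every $q$.

\begin{theorem}\label{convert}
Suppose that $\Lambda(p)$ is invertible. Up to isomorphism, $\tilde L=(\tilde G,\tilde p)$ is the unique periodic framework such that:
\begin{enumerate}
\item[(i)] its period matrix is $\Lambda(p)$;
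\item[(ii)] it contains $L$;
\item[(iii)] each edge orbit contains exactly one bar of $L$;
\item[(iv)] each vertex orbit meets $L$, and two joints of $L$ share an orbit exactly when a chain of marked pairs connects them.
\end{enumerate}
It has $\tilde n=n-d$ vertex orbits and $\tilde m=m$ edge orbits. The map $q\mapsto\tilde q$ identifies the local deformation spaces of $L$ and $\tilde L$. If the bars of $L$ are independent, this common space is smooth, of dimension
\begin{equation}\label{dof}
f=nd-m-\binom{d+1}{2}=\tilde n d-\tilde m+\binom d2 .
\end{equation}
\end{theorem}

The second half of (iv) spells out a convention of the construction in \cite{NP}: joints which differ by a period only accidentally are not fused. Uniqueness and the count $n-d$ both presuppose it.

\begin{proof}
{\em The framework.} Distinct joints are separated by some $q$, so by (\ref{extend}) the map $v\mapsto[v,0]$ embeds $G$ in $\tilde G$. The action on vertices is free, since $z\neq0$ displaces every point by $\Lambda(p)z\neq 0$. Suppose $z$ sends the ends $a,b$ of a bar of $L$ to the ends $a',b'$ of a bar of $L$. Then $q(a)-q(b)=q(a')-q(b')$ for every $q$, which forces $a=a'$ and $b=b'$, and hence $z=0$. So the action on edges is free and (iii) holds. Degrees are therefore finite, and (i), (ii), (iv) hold by construction. The marked pairs form a forest on $V$, because a cycle would give a linear relation among the columns of $\Lambda(p)$. Its $n-d$ components correspond to the vertex orbits.

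In any framework with properties (i)--(iv), we have $e_k\cdot v_k=w_k$, by (iv) and (i). Hence $[v,z]\mapsto z\cdot v$ is a well-defined equivariant map from $\tilde L$ to that framework, and it preserves positions. It is bijective on vertex orbits and on edge orbits. Since the actions are free, it is an isomorphism.

{\em The deformations.} Take any periodic placement of $\tilde G$ and let $q$ be its restriction to $V$. Since $e_k\cdot v_k=w_k$, its period matrix is $\Lambda(q)$, so the placement is given by (\ref{extend}). Thus:
\begin{quote}
$(*)$\ \ The linear map $q\mapsto\tilde q$ is a bijection from the placements of $G$ with $\det\Lambda(q)\neq0$ onto the periodic placements of $\tilde G$. The period matrix of $\tilde q$ is $\Lambda(q)$.
\end{quote}
This bijection commutes with isometries. It matches the length constraints, since every bar of $\tilde q$ is a translate of a bar of $q$. So it identifies the deformation paths and the local deformation spaces.

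{\em The dimension.} By Gram--Schmidt, each $q$ with $\det\Lambda(q)\ne0$ is carried by a unique isometry, smooth in $q$, to a placement with $v_1$ at the origin and with $\Lambda$ upper triangular and positive on the diagonal. These normalized placements form an open set $U$ in a vector space of dimension $nd-D$. The squared bar lengths factor through this normalization. For independent bars they have rank $m$ at $p$, and hence also on $U$, at the image of $p$. The implicit function theorem gives a smooth level set of dimension $nd-D-m$. Substituting $n=\tilde n+d$ completes (\ref{dof}).
\end{proof}

\section{The design principle}\label{sec:principle}

We keep the assumption that $\Lambda(p)$ is invertible. Independence of the bars is needed only for the corollary.

\begin{theorem}\label{principle}
The framework $\tilde L$ admits a non-trivial auxetic path if and only if $L$ admits a deformation path $p_\tau$ along which the Gram matrix $\Lambda(p_\tau)^t\Lambda(p_\tau)$ of the marked vectors is non-constant and has positive semidefinite derivative everywhere.
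\end{theorem}

\begin{proof}
By $(*)$, the paths of $\tilde L$ are the extensions $\tilde p_\tau$ of the local paths of $L$, and the period matrix of $\tilde p_\tau$ is $\Lambda(p_\tau)$. The two conditions concern the same curve of matrices.
\end{proof}

\begin{cor}\label{strict}
Let the bars of $L$ be independent. If some infinitesimal deformation $u$ makes
\[
\dot\omega=\Lambda(u)^t\Lambda(p)+\Lambda(p)^t\Lambda(u)
\]
positive definite, then $\tilde L$ admits a strictly auxetic path.
\end{cor}

\begin{proof}
By the implicit function theorem, $u$ is the initial velocity of a deformation path of $L$. Along its extension to $\tilde L$, the matrix $\dot\omega$ is positive definite at $\tau=0$, and hence for small $\tau$.
\end{proof}

\section{Construction on a sphere}\label{sec:sphere}

From now on we name joints by their positions. Consider a linkage whose joints lie on a sphere with center $o$ and are colored black and white, so that each bar has one end of each color. Its {\em radial field} is
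\[
\rho(x)=x-o \ \text{ for black } x,\qquad \rho(y)=o-y\ \text{ for white } y .
\]

\begin{lemma}\label{radial}
The radial field is an infinitesimal deformation. If all marked joints are black, it gives $\dot\omega=2\omega$.
\end{lemma}

\begin{proof}
For a bar $xy$ with $x$ black,
\[
\langle\rho(x)-\rho(y),\,x-y\rangle=|x-o|^2-|y-o|^2=0 .
\]
If the marked joints are black, then $\Lambda(\rho)=\Lambda(p)$.
\end{proof}

Since $\omega$ is positive definite, Corollary~\ref{strict} applies to {\em every} such linkage with independent bars and a black marked basis. It remains to find some with $f=1$.

\section{One degree of freedom}\label{sec:one}

We use the sphere $\Sigma$ with equation $\sum_k x_k(x_k-1)=0$ and center $o=(\frac12,\dots,\frac12)$. It contains the sets
\[
T_0=\{0,e_1,\dots,e_d\},\qquad
B=\{e_i+e_j: i<j\}\cup\{\tfrac65e_1+\tfrac35e_k: 2\leq k\leq d\}.
\]
Note that $|B|=D-1$. The {\em core} is the linkage in which every point of $B$ is joined to every point of $T_0$. For now, color $T_0$ black and $B$ white.

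\begin{lemma}\label{core}
Every infinitesimal deformation of the core is the sum of a trivial one and a multiple of the radial field.
\end{lemma}

\begin{proof}
On the simplex $T_0$, any field $u$ is the restriction of an affine map. After subtracting a trivial field, we may assume $u(x)=Sx$ on $T_0$, with $S$ symmetric. For $b\in B$, the bar to $0$ gives $\langle u(b),b\rangle=0$. The bar to $e_k$ gives $\langle u(b)-Se_k,\,b-e_k\rangle=0$, which therefore reads
\begin{equation}\label{velocity}
u(b)_k=S_{kk}-(Sb)_k .
\end{equation}
Substituting this into $\langle u(b),b\rangle=0$, we find
\[
\langle Sb,b\rangle=\sum_k S_{kk}b_k .
\]
For $b=e_i+e_j$ this says $S_{ij}=0$. For $b=\frac65e_1+\frac35e_k$ it then says $\frac6{25}(S_{11}-S_{kk})=0$. So $S=cI$ for a scalar $c$. By (\ref{velocity}), $u(b)=c(2o-b)$ on $B$. Hence $u$ is $c\rho$ plus the translation $c\,o$.
\end{proof}

\section{An infinite series}\label{sec:series}

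Fix $N\geq1$. Choose further {\em layers} $T_1,\dots,T_N$, each consisting of $d+1$ new points of $\Sigma$, so that no hyperplane contains $d+1$ points of $T_0\cup\dots\cup T_N$. The points can be chosen one at a time, since finitely many hyperplanes never cover a sphere. Number the points of each layer from $0$ to $d$.

The linkage $L_N$ is obtained from the core by joining, for $s=1,\dots,N$, the $i$-th point of $T_s$ to all points of $T_{s-1}$ except the $i$-th. Its marked pairs go from one point of the top layer $T_N$ to the other $d$ points of that layer. The marked vectors form a basis.

\begin{theorem}\label{series}
For every $d\geq2$ and $N\geq1$, the bars of $L_N$ are independent, and the periodic framework $\tilde L_N$ has exactly one degree of freedom and a strictly auxetic path. For fixed $d$, the graphs of the frameworks $\tilde L_N$ are pairwise non-isomorphic, even when the periodicity groups are ignored.
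\end{theorem}

\begin{proof}
Each joint of $T_s$, $s\geq1$, has $d$ bars to $T_{s-1}$ with linearly independent directions. These bars determine its velocity from the velocities on $T_{s-1}$. So an infinitesimal deformation of $L_N$ is determined by its restriction to the core. By Lemma~\ref{core}, the solutions of (\ref{bar}) form a space of dimension at most $D+1$.

For the core, the number of unknowns in (\ref{bar}) minus the number of equations is
\[
d(d+D)-(d+1)(D-1)=D+1 .
\]
Each further joint adds $d$ unknowns and $d$ equations, so $nd-m=D+1$ for $L_N$ too. The rank of (\ref{bar}) is therefore at least $m$. Hence the bars are independent, and $f=1$ by (\ref{dof}).

Color $B,T_0,\dots,T_N$ alternately, with $T_N$ black. Lemma~\ref{radial} and Corollary~\ref{strict} give a strictly auxetic path.

Finally, $T_N$ becomes a single vertex orbit of $\tilde L_N$, of degree $d(d+1)$. All other degrees are among $d+1$, $2d$ and $d+D-1$, which are smaller. Bars join consecutive members of the list $B,T_0,\dots,T_N$, and every joint outside $T_N$ has a neighbor in the next member. So the greatest graph distance from a vertex to the set of vertices of maximum degree is $N+1$. Thus the graph determines $N$.
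\end{proof}

This completes the proof. Two remarks describe the designs further.

\medskip\noindent
{\bf Remark.}\ The added layers are not idle: every bar between two layers constrains the lattice. Call a field $x\mapsto t+Kx+cx$, with $K$ skew-symmetric, a {\em similarity}. The rule joining consecutive layers is symmetric, so it induces a linear isomorphism between their velocity fields. By Lemma~\ref{radial}, this isomorphism maps the similarities onto the similarities.

Now delete a bar from $x\in T_s$ to $T_{s-1}$. Keep the core, the lower layers and $T_s\setminus\{x\}$ at rest, and give $x$ a non-zero velocity orthogonal to its $d-1$ remaining bars to $T_{s-1}$. This is not a similarity on $T_s$, because a similarity which vanishes on a facet is zero. Its continuation upward is therefore not a similarity on $T_N$, and it yields a variation $\dot\omega$ which is not a multiple of $\omega$.

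\medskip\noindent
{\bf Remark.}\ The definitions allow two joints of a periodic framework to occupy the same point. This can be avoided. Full rank of (\ref{bar}) survives small perturbations of $p$. The solution space then varies continuously, so a positive definite $\dot\omega$ survives as well. By (\ref{extend}), the placements $q$ with coincident periodic joints lie in countably many proper linear subspaces, and an arbitrarily small perturbation avoids them all.

\section{Conclusion}

The design principle follows from the extension formula (\ref{extend}). The infinite range of designs follows from the radial motion of a bipartite linkage on a sphere. The construction leaves two questions open.

\medskip\noindent
(1)\ How does the length of the auxetic interval of $\tilde L_N$ depend on the choice of layers?

\medskip\noindent
(2)\ Which bipartite linkages inscribed in a circle give planar periodic mechanisms without crossing bars?

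\begin{thebibliography}{9}

\bibitem{BR} E.~D. Bolker and B.~Roth. When is a bipartite graph a rigid framework? {\em Pacific J. Math.} 90 (1980), 27--44.

\bibitem{PF} C.~S. Borcea and I.~Streinu. Periodic frameworks and flexibility. {\em Proc. R. Soc. A} 466 (2010), 2633--2649.

\bibitem{GA} C.~S. Borcea and I.~Streinu. Geometric auxetics. {\em Proc. R. Soc. A} 471 (2015), 20150033.

\bibitem{LS} C.~S. Borcea and I.~Streinu. Liftings and stresses for planar periodic frameworks. {\em Discrete Comput. Geom.} 53 (2015), 747--782.

\bibitem{NP} C.~S. Borcea and I.~Streinu. New principles for auxetic periodic design. {\em SIAM J. Appl. Algebra Geom.} 1 (2017), 442--458. arXiv:1608.02104.

\bibitem{SD} C.~S. Borcea and I.~Streinu. Periodic auxetics: structure and design. {\em Quart. J. Mech. Appl. Math.} 71 (2018), 125--138. arXiv:1708.03960.

\bibitem{IQ} C.~S. Borcea and I.~Streinu. Infinitesimal periodic deformations and quadrics. {\em Symmetry} 13 (2021), 1719.

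\bibitem{W} W.~Whiteley. Infinitesimal motions of a bipartite framework. {\em Pacific J. Math.} 110 (1984), 233--255.

\end{thebibliography}

\end{document}
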